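# Dynamic Connectivity on Semialgebraic Intersection Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider connectivity queries on the intersection graph of $n$ geometric objects under insertions and deletions. Suppose that intersection is decided by polynomial inequalities, each reading at most $t\ge 2$ parameters of either object. The best update time known for this general setting is about $n^{1-1/(t(2t+1))}$, due to Chan, Pătraşcu and Roditty (FOCS 2008). We reduce it to about $n^{1-2/(3t+2)}$, so the saving in the exponent becomes linear in $1/t$, as it is for range searching. The update time drops from $n^{9/10}$ to $n^{3/4}$ for line segments in the plane, and from $n^{35/36}$ to $n^{6/7}$ for balls in $\mathbb R^3$. For axis-aligned segments in the plane, we also obtain constant query time and maintain the number of components with update time about $n^{3/4}$, improving on $n^{4/5}$. Our data structures maintain a small kernel of the graph.

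**Keywords:** Intersection graphs, dynamic connectivity, kernelization, range searching

## 1 Introduction

The *intersection graph* $G(V)$ of a set $V$ of geometric objects has a vertex for each object and an edge for each intersecting pair. Such graphs describe wires on a chip, roads on a map, and the ranges of transmitters. In the dynamic setting, one inserted or deleted object can change $\Omega(n)$ edges, so algorithms for edge updates do not give sublinear update time directly.

This paper concerns the following two problems on a set $V$ that changes by insertions and deletions.

- **Connectivity:** decide whether two given objects lie in the same component of $G(V)$.
- **Component Counting:** report the number of components of $G(V)$.

We measure a class of objects by its *dimension* $t$, defined in Section 2. Segments in the plane have $t=2$, and balls in $\mathbb R^d$ have $t=d+1$. Throughout, $O^*(\cdot)$ hides a factor $n^\varepsilon$ for an arbitrarily small constant $\varepsilon>0$.

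Chan, Pătraşcu and Roditty [10] solved Connectivity in sublinear time for every such class. Their update time saves only $\Theta(1/t^2)$ in the exponent, whereas range searching saves $\Theta(1/t)$. To our knowledge, it has remained open whether this loss is necessary. We show that it is not.

| Objects | Previous update | Previous query | Our update | Our query |
|---|---|---|---|---|
| Dimension $t\ge2$ | $n^{1-\frac1{t(2t+1)}}$ | $n^{\frac1{2t+1}}$ | $n^{1-\frac2{3t+2}}$ | $n^{\frac2{3t+2}}$ |
| Segments in $\mathbb R^2$ | $n^{9/10}$ | $n^{1/5}$ | $n^{3/4}$ | $n^{1/4}$ |
| Balls in $\mathbb R^d$, $d\ge 3$ | $n^{1-\frac1{(d+1)(2d+3)}}$ | $n^{\frac1{2d+3}}$ | $n^{1-\frac2{3d+5}}$ | $n^{\frac2{3d+5}}$ |
| Simplices in $\mathbb R^d$ | $n^{1-1/\Theta(d^4)}$ | $n^{1/\Theta(d^2)}$ | $n^{1-1/\Theta(d^2)}$ | $n^{1/\Theta(d^2)}$ |
| Axis-aligned segments in $\mathbb R^2$, with counting | $n^{4/5}$ | $O(1)$ | $n^{3/4}$ | $O(1)$ |

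**Table 1.** Comparison with earlier bounds, omitting $n^\varepsilon$ factors from the polynomial bounds. Update times are amortized, and ours are expected. The earlier bounds are from [10], as tabulated in [9], except in the last row, which is from [9].

**Our results.** Table 1 lists our bounds. More generally, for every $0<\alpha\le 2/(3t+2)$, we obtain update time $O^*(n^{1-\alpha})$ and query time $O^*(n^\alpha)$. The choice $\alpha=1/(2t+1)$ keeps the query time of [10] and multiplies the saving in its update exponent by $t$.

Our saving cannot be tripled without improving the classical exponent for Hopcroft's problem, which asks whether one of $n$ points in $\mathbb R^t$ lies on one of $n$ hyperplanes. To see this, consider the class of unit balls and closed halfspaces in $\mathbb R^t$. It has dimension $t$, since a halfspace has $t$ free parameters once the largest entry of its normal vector is scaled to $\pm1$. Scale the input so that distinct points are more than two apart, and insert a unit ball around each point. For each hyperplane $h$, temporarily insert the two halfspaces formed by the points at distance at least one from $h$. They are connected exactly when one ball meets both, that is, when an input point lies on $h$.

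Hence $O(n^\beta)$ time per operation, with $\beta>0$, solves Hopcroft's problem in $O(n^{1+\beta})$ time. The classical bound $O(n^{2t/(t+1)})$ (see [11]) corresponds to the saving $2/(t+1)$, which is less than three times ours. This is a reduction and not an unconditional lower bound. We do not determine the optimal exponent.

Our approach resembles the dynamic kernelization of An et al. [5] for parameterized problems on unit disk graphs. They keep a small *core* explicitly and replace the remainder by a *skeleton*, in which dangling parts are dropped and connecting parts are contracted into edges. The removed material is kept in an auxiliary structure, and queries are solved on the core glued to the skeleton. Our kernel has a similar division. Their core is selected by a grid, which is of no help for long thin objects, whereas we select ours by age and size.

We borrow from the connectivity literature. Periodic rebuilding, the encoding of intersections by canonical subsets, and the separation of large from small components come from [8, 10]. Moving the smaller side of a split goes back to [13]. Nesting deletion-only structures by age follows the logarithmic method [7], as in the spanning forest algorithms of [14].

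The new ingredient is the way the core is chosen. We keep a hierarchy of ages, and a level with more core components is rebuilt less often. That level can therefore afford proportionally larger search structures. The two effects cancel, and every level has the same bound on the cost of processing a new object.

**Related work.** Chan [8] initiated the study of dynamic geometric connectivity. For axis-aligned boxes, the structure of [10] has update time $\tilde O(n^{2/3})$ and query time $\tilde O(n^{1/3})$, but it does not count components. Afshani and Chan [1] obtained constant query time for axis-aligned rectangles in the plane. Chan and Huang [9] obtained constant query time and component counting for axis-aligned segments, disks and arbitrary segments in the plane, with update times near $n^{4/5}$, $n^{7/8}$ and $n^{20/21}$, respectively. For arbitrary segments, their structure has faster queries and slower updates than ours. For disks and squares, there are also bounds that depend on the ratio between the largest and smallest sizes [6, 12, 15]. Our results need no assumption on size or fatness.

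## 2 Preliminaries

A *cluster* of a set $U$ of objects is the vertex set of a component of $G(U)$. An object *meets* a set of objects if it intersects one of them. An object that is deleted and inserted again counts as a new object. We use the real RAM model customary in semialgebraic range searching, where algebraic operations of constant complexity take constant time.

**Dimension.** Let $x$ and $y$ each be described by $O(1)$ real parameters, possibly with redundancy. A predicate $\Pi(x,y)$ has *dimension $t$* if it is a Boolean combination of $O(1)$ polynomial inequalities of constant degree, each involving at most $t$ parameters of $x$ and at most $t$ parameters of $y$. A class of objects has dimension $t$ if its intersection predicate does.

For segments in the plane, we store both the endpoints and the supporting line. Each inequality compares a point with a line or compares two coordinates, so $t=2$. For simplices in $\mathbb R^d$, quantifier elimination gives $t\le d(d+1)$. We assume that $t\ge2$ is a constant.

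**Range searching.** We use the standard trade-off for multi-level partition trees. For linear inequalities, see Matoušek [16]. For polynomial inequalities, see the appendix of Agarwal et al. [2], which builds on [3, 4, 17]. The canonical subsets below are the sets associated with the nodes of the last level.

**Lemma 1 ([2, 16]).** *Let $\Pi$ have dimension $t$, let $X$ be a set of $m$ items, and let $s\ge m$. In $O^*(s)$ expected time, we can construct a family of nonempty* canonical subsets *of $X$, of total size $O^*(s)$, and a search structure with the following property. Given $y$, it returns a partition of $\{x\in X:\Pi(x,y)\}$ into $O^*(1+m/s^{1/t})$ canonical subsets, in time of the same order.*

We call $s$ the *storage* of the structure. If $s>m^t$, the structure for $s=m^t$ is used. This construction is our only use of randomness, and the answers are always correct.

**Dynamic graphs.** We store explicit graphs in the structure of Holm, de Lichtenberg and Thorup [14]. On $N$ vertices, it supports edge insertions and deletions in $O(\log^2N)$ amortized time, and it names the component of a vertex in $O(\log N)$ time. Its spanning forest is stored in Euler-tour trees. With the usual subtree counters, we can therefore count the marked vertices of a component in $O(\log N)$ time and list them in $O(\log N)$ time each.

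**Phases and periods.** Fix $0<\alpha\le2/(3t+2)$. We divide the updates into *phases* and rebuild everything between phases. Let $n=|V|$ at the start of a phase, and let $k=\lfloor n^\alpha\rfloor$. If $n$ is below a suitable constant, we use brute force, so we may assume $k\ge2$. The choice of $\alpha$ gives

$$k^{3t+2}\le n^2,\qquad k^{t+1}\le n,\qquad k^4\le n. \tag{1}$$

A phase consists of $\lceil n/k\rceil$ updates. During the phase, $|V|=\Theta(n)$ and $|V|\le2n$. We split the phase into *periods* of $k$ updates, of which the last may be shorter. An object of $V$ is *recent* if it was inserted in the current period. We write $R$ for the set of recent objects, so $|R|\le k$.

We will show that a phase, including its initialization, takes $O^*(n^2/k^2)$ expected time. Consecutive phases have sizes within a constant factor of each other. Starting from the empty set, the amortized update time is thus $O^*(n/k)$.

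## 3 Dynamic Cluster Hierarchy

This section shows how to maintain the clusters of $V\setminus R$, together with the clusters of several older subsets. These subsets only lose objects while they are maintained.

**Data structure.** We partition $V\setminus R$ into *batches* $B_0,\dots,B_p$, listed from oldest to youngest. The batch $B_0$ consists of the surviving objects from the start of the phase. Its *weight* is $n/k^2$.

The other batches follow a binary counter. Suppose that the $j$-th period ends and the phase continues. Let $w$ be the largest power of two dividing $j$. We merge $R$ with all batches other than $B_0$ whose weight is less than $w$. The result is a new batch of weight $w$.

Such a batch contains only objects inserted during $w$ consecutive periods, so its size is at most $wk$. Every weight lies in $[1,n/k^2]$, and $p=O(\log n)$. For each power of two $w$, the counter creates at most $n/(wk^2)$ batches of weight $w$ in a phase. Hence

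$$\text{the weights of all batches created in a phase sum to } O\big((n/k^2)\log n\big). \tag{2}$$

*Level $\ell$* consists of the set $X_\ell=B_0\cup\dots\cup B_\ell$ and has the weight of $B_\ell$. It is built when $B_\ell$ is created and discarded when $B_\ell$ is merged. During its lifetime, $X_\ell$ only loses objects and all lower levels continue to exist. No level is built or discarded in the middle of a period.

A cluster of $X_\ell$ is an *$\ell$-cluster*, and a $p$-cluster is a *top cluster*. Each $\ell$-cluster has a *record*, which stores its members, its size, and the number of its members in $B_\ell$. Each object points to its record at every level containing it.

To maintain the records of a level $\ell$ of weight $w$, we use an auxiliary graph $H_\ell$. We build the structure of Lemma 1 on $X_\ell$ with storage $2wn$, and query it with every object of $B_\ell$. An object is a *user* of the canonical subsets returned for it. The vertices of $H_\ell$ are the objects of $X_\ell$ and the following auxiliary vertices.

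- Each canonical subset has a *hub*. As long as the subset has a surviving member and a surviving user, its hub is adjacent to all its surviving members and users. Otherwise the hub is isolated.
- If $\ell\ge1$, each record of level $\ell-1$ has a *center*, which is adjacent to the members of the record.

**Observation 2.** *Two objects are connected in $H_\ell$ if and only if they belong to the same $\ell$-cluster.*

*Proof.* Every member of a canonical subset intersects every user of it, so the neighbors of a hub are connected in $G(X_\ell)$. By induction on $\ell$, the same holds for the neighbors of a center. Conversely, let two objects of $X_\ell$ intersect. If one is in $B_\ell$, they share a hub. Otherwise both are in $X_{\ell-1}$, and they share a center. ∎

**Update algorithm.** When an object $x\notin R$ is deleted, we process the levels containing $x$ in increasing order. At level $\ell$, we first delete the edges between $x$ and the hubs. We also delete all edges at any hub that has lost its last member or its last user.

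Next we replay the splits just made at level $\ell-1$, if there are any. Suppose that a set $Y$ moved out of a record with center $c$. We join a new center to all objects of $Y$, and then delete the edges between $c$ and $Y$. The inserted edges do not change the connectivity between objects, because $Y$ was already connected through $c$.

Whenever an edge deletion separates a component into two parts that both contain objects, we split its record. The objects of the part with fewer objects *move* to a new record, with ties broken arbitrarily. The other part keeps the old record. By induction on the level, $x$ ends up alone in its record, and we then discard it.

**Lemma 3.** *A level of weight $w$ can be built and maintained for its whole lifetime in $O^*(wn)$ expected time. A record never gains members after its creation, and each object moves at most $\log_2(2n)$ times in the level.*

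*Proof.* Records are only split. When an object moves, the size of its record is at least halved. This proves the second sentence.

We now bound the initial size of $H_\ell$. The canonical subsets have total size $O^*(wn)$, and there are at most $2n$ edges at centers. If $\ell\ge1$, we make at most $wk$ queries. Each costs $O^*(n^{1-1/t})$, which is $O^*(n/k)$ by (1). If $\ell=0$, we make $n$ queries with storage $2n^2/k^2$. Since $n/k\ge k^t$, each costs

$$O^*\big(1+n/(n/k)^{2/t}\big)=O^*(n/k^2)=O^*(w).$$

In both cases, the queries take $O^*(wn)$ time and create $O^*(wn)$ edges.

Each edge at a hub is deleted at most once. Level $\ell-1$ makes $O(n\log n)$ moves in its entire lifetime, so replaying them causes $O(n\log n)$ edge updates in $H_\ell$. Finally, we mark the vertices of $H_\ell$ that are objects. Then the smaller part of a split is identified in $O^*(1)$ time and listed in $O^*(1)$ time per moved object. ∎

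By (2), all levels of a phase take $O^*(n^2/k^2)$ expected time together.

## 4 Dynamic Connectivity Problem

We now add the recent objects. A recent object may meet $\Omega(n)$ top clusters, so we cannot store all these incidences. We store its incidences with the clusters of a small core, and represent the other clusters by edges between recent objects.

### 4.1 Data Structure

**Core clusters.** A $0$-cluster is *light* if it has at most $k$ objects, and it is a *core cluster* otherwise. For $\ell\ge1$, an $\ell$-cluster is a *core cluster* if it contains an object of $B_\ell$. Core clusters of different levels are treated as distinct, even when they are equal as sets. Since records only shrink, a record that is not core never becomes core.

**Lemma 4.** *Every top cluster $K$ satisfies exactly one of the following.*

1. *$K$ is equal to a core cluster of some level.*
2. *$K$ is a light cluster and contains no core cluster.*

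*Proof.* Let $\ell$ be the smallest index with $K\subseteq X_\ell$. Since $K$ is a cluster of $X_p\supseteq X_\ell$, it is also an $\ell$-cluster. If $\ell\ge1$, then $K$ contains an object of $B_\ell$ and is core. If $\ell=0$ and $|K|>k$, it is core as well. Otherwise $K$ is light. Every core cluster has more than $k$ objects or has an object outside $B_0$, so none is contained in $K$. ∎

We call a top cluster of the second kind *free*.

**Lemma 5.** *During the lifetime of a level of weight $w$, only $O(wk\log n)$ of its records are ever core. Their sizes at creation sum to $O(n\log n)$.*

*Proof.* By Lemma 3, each object belongs to $O(\log n)$ records of the level over time. This gives the bound on the sum of sizes. At level $0$, every core record has more than $k$ members, so there are $O((n/k)\log n)=O(wk\log n)$ of them. At a level $\ell\ge1$, every core record contains one of the at most $wk$ objects of $B_\ell$, and each of these objects belongs to $O(\log n)$ records. ∎

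**Kernel $\mathcal K$.** The vertices of $\mathcal K$ are the recent objects and the core clusters of all levels. By Lemma 5, there are $O^*(n/k)$ of them. The kernel has three kinds of edges.

- A *core edge* joins a recent object to each core cluster that it meets.
- A *skeleton edge* joins two recent objects if they intersect, or if both meet the same light cluster.
- For each top cluster, *glue edges* join the core clusters contained in it into a path, in arbitrary order.

**Lemma 6.** *Two vertices of $\mathcal K$ are connected in $\mathcal K$ if and only if they lie in the same component of $G(V)$. The components of $G(V)$ containing no vertex of $\mathcal K$ are exactly the free clusters that meet no recent object.*

*Proof.* Every vertex of $\mathcal K$ represents a connected set of objects, and every edge of $\mathcal K$ joins two sets in the same component of $G(V)$. This proves one direction.

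For the converse, represent each non-free top cluster by a fixed core cluster equal to it, using Lemma 4. Every core cluster is connected by glue edges to the representative of its top cluster. It therefore suffices to consider two vertices that are recent objects or representatives.

Contract every top cluster in $G(V)$, and take a simple path between these two vertices. No two contracted vertices are adjacent. An edge of the path between two recent objects is a skeleton edge. An edge between a recent object and a non-free top cluster is a core edge. A free cluster can occur only as an inner vertex of the path. Its two neighbors are then recent objects meeting the same light cluster, so a skeleton edge joins them. This turns the path into a path of $\mathcal K$.

Finally, a component of $G(V)$ without recent objects is a single top cluster that meets no recent object. By Lemma 4, it contains no core cluster exactly when it is free. ∎

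We store $\mathcal K$ in the structure of [14]. Each non-free top cluster has a pointer to one core cluster inside it. We also keep the structure of Lemma 1 on $R$ with storage $k^t$. Given an object, it finds a recent object intersecting it, or reports that none exists, in $O^*(1)$ time.

### 4.2 Query Algorithm

For each of the two query objects $x$, we look for an *anchor*, which is a vertex of $\mathcal K$ in the component of $x$. A recent object is its own anchor. Otherwise, let $K$ be the top cluster of $x$. If $K$ is not free, its pointer gives an anchor. If $K$ is free, we search $R$ with each of its at most $k$ members, and any recent object found is an anchor.

If the search finds nothing, then $K$ is a whole component of $G(V)$, and we check whether the other query object belongs to $K$. If both objects have anchors, we test whether the anchors are connected in $\mathcal K$. The answer is correct by Lemma 6, and the query takes $O^*(k)$ time.

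### 4.3 Update Algorithm

Given an update, we first update $R$ or the hierarchy of Section 3. We then perform the *core step*, the *skeleton step* and the *gluing step*. At the end of a period, we build the new level and initialize its core records as described below. We then start a new kernel with $R=\emptyset$.

#### 4.3.1 Core Step

Consider a record $C$ of a level of weight $w$. Suppose that $C$ is core when the level is built, or at the end of the update that creates $C$, and let $m$ be its size at that moment. We build the structure of Lemma 1 on its members with storage $wm$. This structure is never rebuilt. Instead, each canonical subset counts its elements that still belong to $C$. We call the subset *live* if this count is positive.

Let $y$ be a recent object. As soon as both $y$ and $C$ exist, we query the structure of $C$ with $y$. We register $y$ at every live canonical subset returned, and store the number $\nu(y,C)$ of these subsets.

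When an object leaves $C$, we decrement the counts of the canonical subsets containing it. If one of them ceases to be live, we decrement $\nu(y,C)$ for every $y$ registered there. Thus $y$ meets $C$ exactly when $\nu(y,C)>0$, and we keep the core edge $yC$ exactly while this holds.

When a recent object is deleted, or a record ceases to be core, we remove its vertex and edges from $\mathcal K$. All registrations are erased at the end of the period.

**Lemma 7.** *The core steps of a phase take $O^*(n^2/k^2)$ expected time.*

*Proof.* Fix a level of weight $w$. Let $m_1,\dots,m_J$ be the sizes of the sets for which it ever builds a search structure in this step. By Lemma 5, $J=O^*(wk)$ and $\sum_j m_j=O^*(n)$. Building these structures takes $O^*(wn)$ expected time. An element leaves a canonical subset at most once, so the same bound covers all changes to the counts. By (2), these costs sum to $O^*(n^2/k^2)$ over the phase.

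The remaining work concerns registrations and core edges. Each of them is created once and removed at most once, so this work is bounded by the cost of the queries, up to an $O^*(1)$ factor.

A recent object queries each structure of the level at most once. By Hölder's inequality, its total cost at this level is

$$
\begin{aligned}
O^*\Big(\sum_{j=1}^J\Big(1+\frac{m_j}{(wm_j)^{1/t}}\Big)\Big)
&=O^*\Big(J+\Big(\frac Jw\Big)^{1/t}n^{1-1/t}\Big)\\
&=O^*\big(wk+n\,(k/n)^{1/t}\big).
\end{aligned}
$$

The first term is $O^*(n/k)$ because $w\le n/k^2$. The second is $O^*(n/k)$ because $k^{t+1}\le n$. While an object is recent, the set of $O(\log n)$ levels is fixed. A phase has at most $\lceil n/k\rceil$ insertions, and the lemma follows. ∎

#### 4.3.2 Skeleton Step

For a light cluster $\gamma$ and an object $y$, let $c_\gamma(y)$ be the number of members of $\gamma$ intersecting $y$. For all distinct $y,y'\in R$, we maintain

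$$\lambda(y,y')=\sum_{\gamma\text{ light}}c_\gamma(y)\,c_\gamma(y').$$

Two recent objects meet a common light cluster exactly when this number is positive.

We regard light clusters as static sets. A deletion from a light cluster *destroys* it and *creates* its fragments. A deletion from a core $0$-cluster creates those of its fragments that are light. The light clusters present at the start of the phase also count as created. Each object enters its first light cluster only once, and a deletion from a light cluster creates fragments of total size less than $k$. Therefore,

$$\sum_{\gamma\text{ created in the phase}}|\gamma|\le n+k\lceil n/k\rceil\le3n. \tag{3}$$

When $\gamma$ is created, we add all ordered pairs in $\gamma\times\gamma$ to a multiset $P^+$. When it is destroyed, we add the same pairs to a multiset $P^-$. By (3), each multiset has at most $3nk$ elements.

Say that a pair $(x,x')$ *matches* $(y,y')$ if $x$ intersects $y$ and $x'$ intersects $y'$. Each inequality in this predicate comes from one of the two intersection tests, so the predicate has dimension $t$. Moreover, $\lambda(y,y')$ equals the number of matches in $P^+$ minus the number of matches in $P^-$.

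We store each multiset by the logarithmic method [7], in $O(\log n)$ blocks whose sizes are distinct powers of two. A block of $m$ pairs has the structure of Lemma 1 with storage $mn/k^3$, which is at least $m$ by (1). Its matches are counted by adding the sizes of the returned canonical subsets.

When an object $y$ is inserted, we compute $\lambda(y,y')$ in this way for every other $y'\in R$. When a light cluster $\gamma$ is created or destroyed, we compute $c_\gamma(y)$ for all $y\in R$ by brute force. We then add or subtract $c_\gamma(y)c_\gamma(y')$ in every entry of $\lambda$.

**Lemma 8.** *The skeleton steps of a phase take $O^*(n^2/k^2)$ expected time.*

*Proof.* Each pair takes part in $O(\log n)$ block constructions. All constructions therefore take $O^*(nk\cdot n/k^3)=O^*(n^2/k^2)$ expected time.

A query on a block of $m\le3nk$ pairs costs

$$O^*\Big(1+m^{1-1/t}\Big(\frac{k^3}{n}\Big)^{1/t}\Big)=O^*\Big(1+nk\Big(\frac{k^2}{n^2}\Big)^{1/t}\Big)=O^*\Big(\frac n{k^2}\Big),$$

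where the last step uses $k^{3t+2}\le n^2$. An insertion computes at most $k$ entries of $\lambda$, so it costs $O^*(n/k)$.

Creating or destroying $\gamma$ changes $\lambda$ in $O(k|\gamma|+k^2)$ time. By (3), this sums to $O(nk^2)$ over the phase, which is $O(n^2/k^2)$ because $k^4\le n$. ∎

#### 4.3.3 Gluing Step

We remove all skeleton edges and glue edges from $\mathcal K$, and erase the pointers from top clusters to core clusters. We recompute the skeleton edges from $\lambda$ and from $O(k^2)$ direct intersection tests.

Next, we take one member of each core cluster and look up its top cluster. Grouping the core clusters by the result gives the new glue edges and pointers. Finally, we rebuild the search structure on $R$.

This step takes $O^*(k^2+n/k+k^t)$ expected amortized time, which is $O^*(n/k)$ by (1). Together with Lemmas 3, 7 and 8, this shows that a phase takes $O^*(n^2/k^2)$ expected time. The same expression bounds the space, and we obtain our main theorem.

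**Theorem 9.** *Fix a class of objects of dimension $t\ge2$ and a constant $0<\alpha\le2/(3t+2)$. A set of $n$ such objects can be maintained under insertions and deletions in $O^*(n^{1-\alpha})$ expected amortized time per update and $O^*(n^{2-2\alpha})$ space, so that a connectivity query takes $O^*(n^\alpha)$ time.*

## 5 Dynamic Component Counting Problem

In this section, the objects are axis-aligned segments in the plane. We use the structure of Section 4 with $t=2$ and $k=\lfloor n^{1/4}\rfloor$.

The only slow part of a query is the search for an anchor of a free cluster. By Lemma 6, free clusters are also the only obstacle to counting components. We handle both tasks with the equivalence classes of Afshani and Chan [1], in the following form due to Chan and Huang.

**Lemma 10 ([9, Sections 3 and 4]).** *Let $\Gamma$ be the set of clusters of at most $n$ axis-aligned segments in the plane. Suppose that $q$ further axis-aligned segments arrive one at a time. Call two clusters of $\Gamma$ equivalent if they meet the same arrived segments. There are $O(q^3)$ equivalence classes, and they can be maintained in $\tilde O(n+q^4)$ total time. Each arrival splits some classes in two, and the members of one part of each split are listed within this time.*

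**Data structure.** At the start of a period, we apply Lemma 10 to the current light clusters. The arriving segments are those inserted during the period. A cluster destroyed during the period stays in $\Gamma$ with its old geometry, but it is marked as not free. A light cluster created during the period forms an *extra class* of its own until the period ends.

Each light cluster points to its class. For each class, we store the number of its members that are currently free, and a linked list of the recent segments that meet its members.

When a light cluster $\gamma$ is created, we also build the structure of Lemma 1 on it with storage $|\gamma|^2$. We can then test whether a segment meets $\gamma$ in $O^*(1)$ time. By (3), these structures take $O^*(nk)$ expected time per phase.

**Update algorithm.** When a segment is inserted, we split the classes using Lemma 10. A new class copies the list of its parent, and we correct both counts by scanning the listed members. We then test one member of every class against the new segment and extend the lists accordingly. When a recent segment is deleted, we remove it from all lists.

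When any other segment is deleted, we mark the destroyed light cluster, if there is one. We create the extra classes and compute their lists by testing all recent segments. It remains to find the clusters that have become free.

Such a cluster is a top cluster whose record was created or lost members in this deletion, so we inspect only those records. A top cluster is free exactly when an arbitrary member belongs to $B_0$ and the $0$-cluster of that member has the same size, at most $k$. This test takes constant time. A free cluster remains free until it is destroyed or the period ends. At the start of a period, we apply the test to all top clusters.

After every update, we label each vertex of $\mathcal K$ with its component. We also sum the counts of all classes whose lists are empty. By Lemma 6, this sum plus the number of components of $\mathcal K$ is the number of components of $G(V)$, and we store it.

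**Lemma 11.** *The additional work takes $O^*(n^2/k^2)$ expected time per phase.*

*Proof.* A phase has $O(n/k^2)$ periods. In each period, initialization and Lemma 10 take $\tilde O(n+k^4)=\tilde O(n)$ time. Copying a list for each of the $O(k^3)$ classes takes $O(k^4)=O(n)$ time.

Each update spends $O^*(1)$ time on each of these classes and on each vertex of $\mathcal K$. This is $O^*(k^3+n/k)=O^*(n/k)$ per update. The number of top records inspected in a deletion is at most one plus the number of moves at the top level, so Lemma 3 covers the inspections.

By (3), a phase has $O(n)$ extra classes. Each is tested against at most $k$ segments at its creation and survives for at most $k$ updates. They cost $O^*(nk)$ in total, as do the search structures of the light clusters. This is within the claimed bound by (1). ∎

**Query algorithm.** We find anchors as in Section 4.2, with one change. For a free cluster, we take the first segment in the list of its class. If the list is empty, the cluster is a whole component. Two anchors are compared by their stored labels. Every step takes constant time, and the number of components is stored explicitly.

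**Theorem 12.** *A set of $n$ axis-aligned segments in the plane can be maintained under insertions and deletions in $O^*(n^{3/4})$ expected amortized time per update and $O^*(n^{3/2})$ space. Connectivity queries and the number of components are then answered in $O(1)$ time.*

## 6 Conclusion

We showed that dynamic connectivity for objects of dimension $t$ admits a saving of order $1/t$ in the exponent, where the previous general bound saved order $1/t^2$. The same kernel improves the update time for axis-aligned segments with constant query time and component counting.

Three questions remain open. First, can the update time be reduced to $O^*(n^{1-1/(t+1)})$? In Theorem 9, every part except the skeleton step already works for $k=n^{1/(t+1)}$. Second, can arbitrary segments in the plane be handled with update time near $n^{3/4}$ and constant query time? Third, our method relies on superlinear search structures, and we do not know whether its time bounds can be achieved in near-linear space.
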